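\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[utf8]{inputenc}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[definition]{Remark}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\m}{\mathfrak{m}}

\title{A short proof of Lagrange interpolation over \\ multivariate skew polynomial rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Mart\'inez-Pe\~nas and Kschischang proved that arbitrary values at $M$ P-independent points can be interpolated by a free multivariate skew polynomial of degree less than $M$, over any division ring. Their theorem is derived here from a single dimension count: modulo a left ideal, the spaces of skew polynomials of bounded degree grow strictly until they fill the ring. Conjugacy, the product rule, monomial orderings and Newton iteration are not needed. Their description of the image and kernel of the evaluation map is then deduced from one direct sum decomposition. As a by-product, ranks and P-bases are computed with a polynomial number of operations, as they had asked.
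\end{abstract}

\section{Introduction} \label{sec intro}

\textit{Skew polynomials} in one variable go back to Ore \cite{ore}. Lam and Leroy \cite{lam, lam-leroy} evaluated them by taking remainders, and showed that Lagrange interpolation is governed by the notion of \textit{P-independence}. This theory now underlies several families of error-correcting codes \cite{linearizedRS}.

Mart\'inez-Pe\~nas and Kschischang \cite{MK} carried the theory over to \textit{free multivariate} skew polynomial rings. Their main result \cite[Th. 4]{MK} says that a skew polynomial function on a P-closed set is determined by its values on a P-basis, and that any values on a P-basis of size $M$ are attained in degree less than $M$. From it they obtain the image and kernel of the evaluation map \cite[Th. 5]{MK}.

The difficulty lies in the degree bound. In one variable it follows from division by a minimal skew polynomial, but in several variables left ideals need not be principal. The proof in \cite{MK} therefore has three stages. First, conjugacy of points and a product rule \cite[Th. 3]{MK} yield products of linear factors with a prescribed leading monomial and prescribed zeros. Second, a minimal counterexample with respect to a monomial ordering bounds the degree needed to separate one point from others \cite[Lemma 28]{MK}. Third, a Newton iteration assembles the interpolant. The theorem is used as a tool in \cite{linearized-multi}. It is recovered in \cite[Cor. 3.16]{hermite} as a case of Hermite-type interpolation, after a calculus of skew partial derivatives has been developed. We know of no other proof.

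In this work, we replace all three stages by one observation (Lemma \ref{lemma chain}). Add to a left ideal the skew polynomials of degree less than $d$, for $d = 0,1,2,\ldots$. If some step adds nothing, then the space reached contains $1$ and is stable under the variables, so it is the whole ring. For a left ideal of codimension $M$, the process thus ends within $M$ steps. Both \cite[Th. 4]{MK} and \cite[Th. 5]{MK} follow in full generality (Theorems \ref{th lagrange} and \ref{th image kernel}). Only definitions are taken from \cite{MK}. Even the existence of evaluations and of ranks is proven below.

Over commutative fields, this kind of argument is classical. It gives the elementary bound on the length of a finite-dimensional algebra (see \cite{pappacena}), and it underlies Sch\"utzenberger's reduction of weighted automata \cite{schutzenberger}, \cite[Ch. 2]{berstel} and the M\"oller--Buchberger algorithm \cite{moller}. Our contribution is to notice that it settles the skew case, because it never requires the variables to act linearly. The left module structure behind evaluation is studied in its own right in \cite{leroy-merdach}.

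Section \ref{sec definitions} sets up the definitions. Section \ref{sec lagrange} contains the whole proof of the interpolation theorem, and Section \ref{sec image kernel} treats the image and kernel. Section \ref{sec vandermonde}, on which nothing else depends, turns the argument into an algorithm for P-bases.

\section*{Notation}

Throughout, $\F$ is a division ring and $n$ is a positive integer. Vector spaces, dimensions and linear maps are left ones over $\F$, and $\langle A \rangle$ is the span of $A$. The space of all functions from a set $\Omega$ to $\F$ is written $\F^\Omega$. The zero polynomial has degree $-\infty$.

\section{Skew polynomials, evaluations and P-bases} \label{sec definitions}

In this section, we recall from \cite{MK} the objects that appear in the two theorems, and check that evaluation is well defined.

A \textit{monomial} is a word in the variables $x_1, x_2, \ldots, x_n$, and its \textit{degree} is its length. The empty word is $1$. We fix a \textit{free multivariate skew polynomial ring} $\R = \F[\mathbf{x}; \sigma, \delta]$. This is a ring that contains $\F$ as a subring and has the monomials as a left basis, in which monomials multiply by concatenation and
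\begin{equation}
x_i a = \sum_{j=1}^n \sigma_{i,j}(a) x_j + \delta_i(a),
\label{eq rule}
\end{equation}
for $a \in \F$ and $i = 1,2,\ldots,n$. Here $\sigma : \F \longrightarrow \F^{n \times n}$ is a ring morphism and $\delta : \F \longrightarrow \F^n$ is a $\sigma$-vector derivation, but we will use no property of these maps.

Let $\R_d$ be the span of the monomials of degree less than $d$, so that $\R_0 = \{0\}$ and $\R_1 = \F$. Multiplying (\ref{eq rule}) on the right by a monomial shows that
\begin{equation}
x_i \R_d \subseteq \R_{d+1}, \quad \textrm{for all } i \textrm{ and } d.
\label{eq filtration}
\end{equation}

For $\mathbf{a} = (a_1, a_2, \ldots, a_n) \in \F^n$, let $L_\mathbf{a}$ be the left ideal generated by $x_1 - a_1, \ldots, x_n - a_n$. The uniqueness of remainders from \cite[Lemma 5]{MK} takes the following form.

\begin{lemma} \label{lemma remainder}
For every $\mathbf{a} \in \F^n$, we have $\R = \F \oplus L_\mathbf{a}$.
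\end{lemma}
\begin{proof}
The space $L_\mathbf{a}$ is spanned by the elements $\m (x_i - a_i)$, where $\m$ is a monomial. By (\ref{eq filtration}), such an element equals $\m x_i$ plus terms of lower degree. Every monomial other than $1$ is $\m x_i$ for exactly one pair $(\m, i)$. Hence these elements, together with $1$, arise from the monomial basis by a unitriangular change, and so form a basis of $\R$.
\end{proof}

\begin{definition}[\textbf{Evaluation}]
The value of $F \in \R$ at $\mathbf{a} \in \F^n$ is the unique $F(\mathbf{a}) \in \F$ with $F - F(\mathbf{a}) \in L_\mathbf{a}$. For $\Omega \subseteq \F^n$, the evaluation map $E_\Omega : \R \longrightarrow \F^\Omega$ sends $F$ to $(F(\mathbf{a}))_{\mathbf{a} \in \Omega}$. Its kernel is denoted by $I(\Omega)$.
\end{definition}

The map $E_\Omega$ is linear, and $I(\Omega) = \bigcap_{\mathbf{a} \in \Omega} L_\mathbf{a}$ is a left ideal.

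\begin{definition}[\textbf{P-closed sets and P-bases}]
The P-closure $\overline{\Omega}$ of $\Omega \subseteq \F^n$ is the set of common zeros of the elements of $I(\Omega)$. The set $\Omega$ is P-closed if $\Omega = \overline{\Omega}$, and finitely generated if it is the P-closure of a finite set.

A set $\B \subseteq \F^n$ is P-independent if no $\mathbf{b} \in \B$ lies in $\overline{\B \setminus \{\mathbf{b}\}}$. In other words, for each $\mathbf{b} \in \B$, some skew polynomial vanishes on $\B \setminus \{\mathbf{b}\}$ but not at $\mathbf{b}$. A P-basis of a P-closed set $\Omega$ is a P-independent set $\B$ with $\overline{\B} = \Omega$.
\end{definition}

\section{Left ideals of finite codimension and Lagrange interpolation} \label{sec lagrange}

In this section, we prove the interpolation theorem. The degree bound comes from the next lemma, which does not involve points at all.

\begin{lemma} \label{lemma chain}
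If $J \subseteq \R$ is a left ideal with $\dim(\R / J) = M < \infty$, then $\R = \R_M + J$.
\end{lemma}
\begin{proof}
Consider the subspaces $W_d = \R_d + J$, and suppose that $W_d = W_{d+1}$ for some $d \geq 0$. Then $1 \in W_d$. Moreover, $x_i W_d \subseteq W_{d+1} = W_d$ for all $i$, by (\ref{eq filtration}) and because $J$ is a left ideal. Hence $W_d$ contains every monomial, that is, $W_d = \R$.

The chain $J = W_0 \subseteq W_1 \subseteq \cdots$ is therefore strictly increasing until it reaches $\R$. Since $J$ has codimension $M$, this takes at most $M$ steps.
\end{proof}

\begin{theorem}[\textbf{Lagrange interpolation} {\cite[Th. 4]{MK}}] \label{th lagrange}
Let $\B = \{ \mathbf{b}_1, \mathbf{b}_2, \ldots, \mathbf{b}_M \}$ be a finite P-basis of a P-closed set $\Omega \subseteq \F^n$.
\begin{enumerate}
\item
Two skew polynomials that agree on $\B$ agree on all of $\Omega$.
\item
Given any $a_1, a_2, \ldots, a_M \in \F$, some $F \in \R$ with $\deg(F) < M$ satisfies $F(\mathbf{b}_i) = a_i$ for all $i$.
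\end{enumerate}
\end{theorem}
\begin{proof}
In Item 1, the difference of the two skew polynomials lies in $I(\B)$, so it vanishes on $\overline{\B} = \Omega$ by definition.

For Item 2, P-independence says that the image of $E_\B$ contains a nonzero multiple of each standard basis vector of $\F^\B$. Thus $E_\B$ is onto, and its kernel $I(\B)$ is a left ideal of codimension $M$. Lemma \ref{lemma chain} gives $\R = \R_M + I(\B)$, whence $E_\B(\R_M) = E_\B(\R) = \F^\B$.
\end{proof}

\begin{remark}
The dimension count is where a division ring is really needed. Take $2 \times 2$ rational matrices as coefficients, with $n = 1$, $\sigma = {\rm Id}$ and $\delta = 0$, and let
$$ b_1 = \begin{pmatrix} 0 & 1 \\ 0 & 0 \end{pmatrix}, \qquad b_2 = \begin{pmatrix} 0 & 1 \\ 1 & 0 \end{pmatrix}. $$
At these two points, $x^2$ takes the values $(0,1)$ and $1 - x^2$ takes the values $(1,0)$, so all values can be interpolated. However, no $c_0 + c_1 x$ takes the values $(0,1)$, since $c_1(b_2 - b_1)$ is singular.
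\end{remark}

\section{Ranks, skew polynomial functions and ideals of zeros} \label{sec image kernel}

In this section, we prove the second main result of \cite{MK}, together with the facts about P-bases that its statement presupposes. We will use freely that $I(\overline{\mathcal{A}}) = I(\mathcal{A})$ for all $\mathcal{A} \subseteq \F^n$, which is immediate from the definitions. In particular, P-closures are P-closed.

\begin{definition}[\textbf{Dual P-bases}]
A dual P-basis of a P-basis $\B = \{ \mathbf{b}_1, \ldots, \mathbf{b}_M \}$ is a set $\{ F_1, \ldots, F_M \} \subseteq \R$ such that $F_i(\mathbf{b}_i) = 1$ and $F_i(\mathbf{b}_j) = 0$ for $j \neq i$.
\end{definition}

Dual P-bases exist by Theorem \ref{th lagrange}. Given one, put $\Omega = \overline{\B}$. For any $F \in \R$, the difference $F - \sum_i F(\mathbf{b}_i) F_i$ lies in $I(\B) = I(\Omega)$. Conversely, if $F - \sum_i \lambda_i F_i \in I(\Omega)$, then evaluating at $\mathbf{b}_i$ gives $\lambda_i = F(\mathbf{b}_i)$. Therefore
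\begin{equation}
\R = I(\Omega) \oplus \F F_1 \oplus \cdots \oplus \F F_M,
\label{eq decomposition}
\end{equation}
and the coefficient of $F_i$ in the decomposition of $F$ is $F(\mathbf{b}_i)$.

\begin{lemma} \label{lemma rank}
A finitely generated P-closed set $\Omega$ has a finite P-basis, and each of its P-bases has exactly $\dim(\R / I(\Omega))$ elements. Every P-independent subset of $\Omega$ extends to a P-basis.
\end{lemma}
\begin{proof}
Take a finite set $\B$ of least size with $\overline{\B} = \Omega$. It is P-independent, because $\mathbf{b} \in \overline{\B \setminus \{\mathbf{b}\}}$ would give $I(\B \setminus \{\mathbf{b}\}) = I(\B)$, and then $\mathbf{b}$ could be removed. By (\ref{eq decomposition}), $\B$ and all other finite P-bases have size $M = \dim(\R / I(\Omega))$.

If $\mathcal{A} \subseteq \Omega$ is finite and P-independent, then (\ref{eq decomposition}) for $\overline{\mathcal{A}}$ gives $\# \mathcal{A} = \dim(\R / I(\mathcal{A})) \leq M$. As P-independence passes to subsets, $\Omega$ has no infinite P-independent subset.

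Finally, suppose that $\overline{\mathcal{A}} \neq \Omega$. Choose $\mathbf{c} \in \Omega \setminus \overline{\mathcal{A}}$ and $G \in I(\mathcal{A})$ with $G(\mathbf{c}) = 1$. If the $F_i$ form a dual P-basis of $\mathcal{A}$, then $G$ and the $F_i - F_i(\mathbf{c}) G$ show that $\mathcal{A} \cup \{ \mathbf{c} \}$ is P-independent. After at most $M$ such extensions we reach a P-basis of $\Omega$.
\end{proof}

\begin{definition}[\textbf{Ranks and complementary P-bases}]
The rank ${\rm Rk}(\Omega)$ of a finitely generated P-closed set $\Omega$ is the common size of its P-bases. If $\B \subseteq \Omega$ is P-independent, a complementary P-basis of $\B$ in $\Omega$ is a set $\mathcal{C}$, disjoint from $\B$, such that $\B \cup \mathcal{C}$ is a P-basis of $\Omega$.
\end{definition}

\begin{theorem}[\textbf{Image and kernel} {\cite[Th. 5]{MK}}] \label{th image kernel}
Let $\Omega \subseteq \F^n$ be a finitely generated P-closed set, and let $\B = \{ \mathbf{b}_1, \ldots, \mathbf{b}_M \}$ be a P-basis of $\Omega$.
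\begin{enumerate}
\item
For any dual P-basis $\{ F_1, \ldots, F_M \}$ of $\B$, the functions $E_\Omega(F_1), \ldots, E_\Omega(F_M)$ form a basis of ${\rm Im}(E_\Omega)$, and they depend only on $\B$. In particular, $\dim({\rm Im}(E_\Omega)) = M = {\rm Rk}(\Omega)$.
\item
Suppose that $\F^n$ is finitely generated, and let $\mathcal{C} = \{ \mathbf{c}_1, \ldots, \mathbf{c}_N \}$ be a complementary P-basis of $\B$ in $\F^n$. Let $G_1, \ldots, G_N$ be the members of a dual P-basis of $\B \cup \mathcal{C}$ that correspond to $\mathbf{c}_1, \ldots, \mathbf{c}_N$. Then $G_1, \ldots, G_N$ are linearly independent, and
$$ {\rm Ker}(E_\Omega) = I(\F^n) \oplus \langle G_1, \ldots, G_N \rangle . $$
\end{enumerate}
\end{theorem}
\begin{proof}
Since ${\rm Ker}(E_\Omega) = I(\Omega)$, Item 1 follows from (\ref{eq decomposition}). The functions $E_\Omega(F_i)$ are determined by their values on $\B$, by Theorem \ref{th lagrange}.

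For Item 2, let $F_1, \ldots, F_M$ be the remaining members of the dual P-basis of $\B \cup \mathcal{C}$, and apply (\ref{eq decomposition}) to $\F^n$. This shows that the $G_j$ are linearly independent and that the stated sum is direct. It also writes each $F \in \R$ as
$$ F = H + \sum_{i=1}^M F(\mathbf{b}_i) F_i + \sum_{j=1}^N F(\mathbf{c}_j) G_j, \quad \textrm{with } H \in I(\F^n). $$
If $F \in I(\Omega)$, the first sum is zero, which proves one inclusion. The other holds because the $G_j$ and the elements of $I(\F^n)$ all lie in $I(\B) = I(\Omega)$.
\end{proof}

\section{Square Vandermonde matrices and how to compute P-bases} \label{sec vandermonde}

The method for finding P-bases in \cite[Sec. 10]{MK} uses a skew Vandermonde matrix with one row for each monomial of degree less than $M$. It is exponential in $M$ when $n > 1$, and a polynomial method is requested in \cite[Sec. 11, Problem 3]{MK}. In this section, we obtain one by building the chain of Lemma \ref{lemma chain} one monomial at a time. The procedure is the skew analogue of those in \cite{schutzenberger, moller}; see also \cite{fglm} for free algebras.

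Let $\mathcal{G} \subseteq \F^n$ have $K \geq 1$ elements, and put $\Omega = \overline{\mathcal{G}}$ and $M = {\rm Rk}(\Omega)$. If $\m$ is a monomial and $c = \m(\mathbf{a})$, then $x_i \m - x_i c \in L_\mathbf{a}$. Hence (\ref{eq rule}) gives the recursion of \cite[Th. 2]{MK}:
\begin{equation}
(x_i \m)(\mathbf{a}) = \sum_{j=1}^n \sigma_{i,j}(c) a_j + \delta_i(c).
\label{eq recursion}
\end{equation}

Start with the list $\mathcal{N} = (1)$ and visit its entries in order, including those appended along the way. When visiting $\m$, take $i = 1,2,\ldots,n$ in turn, and append $x_i \m$ whenever $E_\mathcal{G}(x_i \m)$ lies outside the current span $\langle E_\mathcal{G}(\mathcal{N}) \rangle$.

\begin{proposition} \label{prop algorithm}
The procedure ends with $M$ monomials, all of degree less than $M$. It also yields a P-basis $\B \subseteq \mathcal{G}$ of $\Omega$ for which the $M \times M$ matrix $V = (\m(\mathbf{b}))_{\m \in \mathcal{N}, \mathbf{b} \in \B}$ is invertible. It takes $\mathcal{O}(nMK(n+M))$ operations in $\F$, and $MK$ evaluations of each of $\sigma$ and $\delta$.
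\end{proposition}
\begin{proof}
The vectors $E_\mathcal{G}(\m)$, for $\m \in \mathcal{N}$, stay linearly independent, so the procedure ends. At that point, $W = \langle \mathcal{N} \rangle + I(\Omega)$ contains $1$ and all $x_i \m$ with $\m \in \mathcal{N}$. By (\ref{eq rule}), $x_i W \subseteq W$ for all $i$, so $W = \R$. Thus these vectors are a basis of ${\rm Im}(E_\mathcal{G}) \cong \R / I(\Omega)$, and $\# \mathcal{N} = M$. Each entry after the first is a variable times an earlier entry, so the $k$th entry has degree less than $k$.

To test membership in the current span, keep an echelon basis $r_1, \ldots, r_k$ of it, with pivots $\mathbf{b}_1, \ldots, \mathbf{b}_k \in \mathcal{G}$ such that $r_j(\mathbf{b}_j) = 1$ and $r_j(\mathbf{b}_l) = 0$ for $l < j$. Reducing a new vector, and normalizing it if it is not reduced to zero, costs $\mathcal{O}(MK)$ operations. There are $nM$ such tests. By (\ref{eq recursion}), the $n$ vectors needed at each of the $M$ visits cost $\mathcal{O}(n^2K)$ operations and $K$ evaluations of $\sigma$ and $\delta$. This gives the stated count.

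Let $\B$ be the final set of pivots. The matrix $(r_j(\mathbf{b}_l))$ is unitriangular, so restriction to $\B$ is an isomorphism ${\rm Im}(E_\mathcal{G}) \longrightarrow \F^\B$. Its surjectivity shows that $\B$ is P-independent, and its injectivity gives $I(\B) = I(\mathcal{G})$, hence $\overline{\B} = \Omega$. It maps the basis $E_\mathcal{G}(\mathcal{N})$ to the rows of $V$, so $V$ is invertible.
\end{proof}

Consequently, every interpolation problem on $\B$ has a unique solution in $\langle \mathcal{N} \rangle$, and the rows of $V^{-1}$ are the coefficient vectors of a dual P-basis.

\section{Conclusion and open problems}

We have seen that multivariate skew Lagrange interpolation rests on two facts: the skew polynomials vanishing on a set form a left ideal, and left multiplication by a variable raises degrees by at most one. Two questions remain:
\begin{enumerate}
\item
Can the cost in Proposition \ref{prop algorithm}, which is cubic when $K = M$ and $n$ is fixed, be made quadratic over every division ring?
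\item
For which coefficient rings, other than division rings, does the surjectivity of $E_\B$ force interpolation in degree less than $\# \B$?
\end{enumerate}

\end{document}
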